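# Exact size of the numerical artefacts in the Jacobi-metric description of Hamiltonian order and chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of Newtonian motion can be studied through the spread of geodesics of the Jacobi metric. Instabilities found in this way for integrable systems have been attributed to numerical errors at the Hill boundary, to be avoided by a parallel transported frame or by a large number $N$ of degrees of freedom. We turn this proposal into a theorem and find its limits. For every smooth potential with a compact regular Hill region, the classical Runge–Kutta method with step $h$ makes a mean error in the finite-time exponent of exact order $h^{4(N-1)/7}$ in the natural chart ($N\le7$) and $h^{4(N-1)/5}$ in the parallel frame ($N\le5$). Order four is recovered for $N\ge9$ and $N\ge7$, respectively. In the lowest dimensions the error always overestimates the instability on average. For central potentials the false infinite-time exponent is obtained in closed form. The parallel frame suppresses it for isotropic harmonic oscillators, but not for anharmonic ones. A step proportional to a suitable power of the speed restores order four uniformly, at finite mean cost.

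## I. Introduction

At fixed energy, the motions of a conservative system are geodesics of the Jacobi metric. Their stability is therefore governed by curvature, through the Jacobi–Levi-Civita (JLC) equation [1,2]. Numerical solutions of this equation agree with the usual Lyapunov exponents, both in a parallel transported frame for two degrees of freedom [3] and in the natural chart for long chains [4].

Cuervo-Reyes and Movassagh [5], however, obtained positive exponents for identical harmonic oscillators and blamed the non-affine relation between arc length and time. Di Cairano, Gori and Pettini [6] replied that these instabilities are numerical artefacts. They located their source in the reflections near the Hill boundary, where the metric degenerates, and proposed two remedies. The first is a parallel transported frame, tested with a fourth-order Runge–Kutta method on two and three identical oscillators. The second is a large number of degrees of freedom, supported by a concentration estimate for the volume of the harmonic Hill region. Ref. [6] contains no estimate of the numerical error, so the mechanism and the reach of both remedies remained unproved.

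Several related questions have been studied. The relation between the exact JLC equation and tangent dynamics is classical [7–10]. Geodesics near the Hill boundary are analysed in Refs. [11,12], and Salasnich and Sattin [13] have recently emphasized the role of reflections in the growth of geodesic spread. The error theory for computed Lyapunov exponents [14,15] is built on uniform control of the local errors, which fails at the Hill boundary. Discretizing the motion itself can also make an integrable system chaotic [16]. That is a different effect: here, as in the tests of Ref. [6], the trajectory is exact.

In the present paper the artefact is computed. A reflection of duration $\eta$, integrated with step $h$, gives the geodesic spread a false shear of size $h^4/\eta^7$ in the natural chart and $h^4/\eta^5$ in the parallel frame. The shear can be large even when the reflection is resolved by many steps. From this we obtain the mean error for arbitrary potentials and any $N$, the false exponent of central potentials, and a step rule that removes the effect. To our knowledge these results are new. No simulation is used.

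Section II recalls the two forms of the JLC equation and defines the exponents. Section III analyses one reflection. Section IV treats general potentials (Theorem 1), Section V central potentials (Theorem 2), and Section VI the variable step (Theorem 3). Section VII discusses the results and their limitations.

## II. Geodesic spread in the natural chart and in a parallel transported frame

Let $H=\frac12|p|^2+V(q)$, with $V\in C^\infty(\mathbb R^N)$ and $N\ge2$. We assume that the Hill region $M_E=\{V<E\}$ is nonempty with compact closure $\{V\le E\}$, and that the force $F=-\nabla V$ does not vanish on $\{V=E\}=\partial M_E$. On the energy surface $\Sigma$ put

$$v=|p|,\qquad u=p/v,\qquad P=I-uu^{T},\qquad k=\dot u=PF/v .$$

The Jacobi metric is $v^2\delta_{ij}$, with arc length $\int v^2dt$. Brackets $\langle\cdot\rangle$ denote averages over the microcanonical measure $d\mu=\mathcal Z^{-1}\delta(H-E)\,dq\,dp$. No ergodicity is assumed.

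Brake orbits, on which $v$ vanishes at some time, fill a null set of dimension $N<2N-1$. We discard them, except as limits of other orbits. Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, may depend on $V$, $E$ and a fixed time $T$, but not on the orbit or the step.

In the **natural chart** the JLC equation is [4,6]

$$\ddot J+\frac{2}{v^2}\big[p\,(F\!\cdot\!\dot J)-F\,(p\!\cdot\!\dot J)\big]+V''J+\frac{2}{v^2}\big[F\,(F\!\cdot\!J)-p\,(p\!\cdot\!V''J)\big]-\frac{4}{v^4}(F\!\cdot\!p)(F\!\cdot\!J)\,p=0 .\tag{1}$$

Let $e_1,\dots,e_{N-1}$ be an orthonormal basis of $u^\perp$ transported by $\dot e_i=-(k\cdot e_i)u$. The fields $e_i/v$ are parallel for the Jacobi metric. We identify vectors of $u^\perp$ with their components in this basis, and $\dot f$ denotes the derivative of the components. In the **parallel frame** the normal part $f=PJ$ obeys

$$\ddot f+\big(PV''P+3kk^{T}\big)f=0 .\tag{2}$$

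This is the canonical form integrated in Ref. [6]. It is also the classical normal variational equation [7,8].

To check Eq. (2), write a solution of $\ddot\xi=-V''\xi$ as $\xi=f+\vartheta p$. The fixed-energy condition $p\cdot\dot\xi=F\cdot\xi$ gives $v\dot\vartheta=2k\cdot f$, and hence

$$(\xi,\dot\xi)=\big(f,\ \dot f+(k\cdot f)u\big)+\vartheta\,(p,F).\tag{3}$$

The normal component of the equation for $\xi$ is then Eq. (2).

### II.1. Regular variables

Let $\mathcal N$ be the orthogonal complement of the flow direction $(p,F)$ in the tangent space of $\Sigma$. Let $(X,Y)\in\mathcal N$ be the projection of the vector (3). It evolves by the projected tangent dynamics, which is smooth on all of $\Sigma$.

The tangential part of a Jacobi field is $a\,p/v^2$, with $a$ an affine function of arc length:

$$a=p\cdot J,\qquad b=\frac{F\cdot J+p\cdot\dot J}{v^2},\qquad \dot a=v^2b,\qquad \dot b=0 .\tag{4}$$

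Put $z=(a,X,Y,b)$ for Eq. (1) and $z=(X,Y)$ for Eq. (2). The exact propagator $\Phi(t,t')$ of $z$ is smooth up to the Hill boundary and preserves the form

$$\omega(z,z')=X\cdot Y'-Y\cdot X'+ab'-ba'.$$

For $\rho>0$ define

$$|z|_\rho=\rho^{-1}|a|+|X|+\rho|Y|+\rho^2|b| ,$$

omitting $a$ and $b$ for Eq. (2).

**Lemma 1.** *We have $|z|_v\asymp|J|+v|\dot J|$ for Eq. (1), and $|z|_v\asymp|f|+v|\dot f|$ for Eq. (2).*

*Proof.* The relations $f=PX$ and $\dot f=PY-(u\cdot X)k$, with $|k|\le C/v$, give one inequality for Eq. (2). Conversely, $(X,Y)$ is obtained from $(f,\dot f+(k\cdot f)u)$ by subtracting a multiple of $(p,F)$. Since $v^2+|F|^2$ is bounded below, the multiplier is at most $C(|\dot f|+|f|/v)$. This gives the other inequality. For Eq. (1) use in addition $u\cdot J=a/v$, $\ v\,u\cdot\dot J=v^2b-F\cdot J$ and $\dot f=P\dot J-(u\cdot J)k$. ∎

The powers of $\rho$ in $|z|_\rho$ span a range $d=3$ for Eq. (1) and $d=1$ for Eq. (2). We treat both equations together by setting

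$$m=4+d=\begin{cases}7&\text{natural chart},\\5&\text{parallel frame},\end{cases}\qquad\qquad \alpha=\frac{N-1}{m}.$$

### II.2. Exact and computed geometrical Lyapunov exponents

We apply the classical fourth-order Runge–Kutta method (RK4) with constant step $h$ to the first-order system for $(J,\dot J)$ or $(f,\dot f)$. The coefficients and the arithmetic are exact. Let $\Phi_h$ be the resulting propagator, expressed in the variables $z$.

Let $\|\cdot\|$ and $\|\cdot\|_2$ be the operator and Hilbert–Schmidt norms for the Euclidean norm of $z$. The finite-time exponents are

$$\Lambda=\frac1T\log\|\Phi(T,0)\|_2,\qquad \Lambda_h=\frac1T\log^+\|\Phi_h(T,0)\|_2 ,$$

where $\log^+=\max(\log,0)$. Since $|\det\Phi|=1$, we have $\|\Phi\|_2\ge\sqrt2$, so the truncation matters only when the scheme has failed grossly.

Let $\lambda$ and $\lambda_h$ be the upper limits of $\Lambda$ and $\Lambda_h$ as $T\to\infty$. Almost everywhere $\lambda$ is the usual largest Lyapunov exponent, because the directions added or removed above have zero exponents. Also $\log v$ is $\mu$-integrable. By Lemma 1, $\lambda_h$ is therefore almost everywhere unchanged if one uses the Euclidean norm of $(J,\dot J)$ or $(f,\dot f)$ instead.

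## III. Runge–Kutta integration across a reflection near the Hill boundary

The second time derivative of $v^2/2$ is $|F|^2-p\cdot V''p$. It lies between positive constants on $\{v\le v_1\}$ if $v_1$ is small. Call a local minimum $t_0$ of $v$ with $v(t_0)<v_1/2$ a *reflection*. At that time $p\perp F$, and we put

$$\eta=\frac{v}{|F|},\qquad n=\frac pv,\qquad \nu=\frac F{|F|},\qquad K=\frac{h^4}{\eta^m}.$$

Since $|\dot v|\le|F|$, there is a fixed $\delta>0$ such that

$$v(t)\asymp\eta+|t-t_0|\qquad\text{for }|t-t_0|\le2\delta .\tag{5}$$

The *windows* $|t-t_0|\le\delta$ of different reflections are disjoint, and $v$ is bounded below outside them.

At $t_0$ the components $X^\perp,Y^\perp$ orthogonal to $F$ are coordinates on $\mathcal N$, because

$$X=X^\perp+\eta\,(n\cdot Y^\perp)\,\nu,\qquad Y=Y^\perp-\eta\,(n\cdot X^\perp)\,\nu .$$

At a reflection we compute $|z|_\rho$ with these coordinates. This gives a uniformly equivalent norm whenever $\eta/C\le\rho\le C$. The associated operator norm is $\|\cdot\|_\rho$.

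Define a shear $S$ and a constant $c$ as follows, all unlisted components of $Sz$ being zero:

$$\begin{aligned}&\text{natural chart:}&&(Sz)_b=a/|F|^2,&&c=9\pi/256,\\&\text{parallel frame:}&&(Sz)_{Y^\perp}=(n\cdot X^\perp)\,n,&&c=63\pi/4096 .\end{aligned}\tag{6}$$

For a run of consecutive steps from $t'$ to $t''$, each starting in the window, define $\Pi$ by

$$\Phi_h(t'',t')=\Phi(t'',t_0)\,\Pi\,\Phi(t_0,t').$$

**Lemma 2.** *There is $\varepsilon_0>0$ such that, for all small $h$:*

*(i) If $h\le\varepsilon_0\eta$, then $\|\Pi-I\|_\eta\le C(h/\eta)^4$ and $\|\Pi-I\|\le CK$.*

*(ii) In all cases $\log^+\|\Pi\|\le C\log(1+K)$.*

*(iii) If the run covers a fixed neighbourhood of $t_0$, then*
$$\Pi=I+K\big(cS+o(1)\big)\qquad\text{as }\eta\to0,\ h/\eta\to0,$$
*uniformly in the reflection and in the position of the grid.*

### III.1. Error bounds

Equations (1) and (2) have the form $\ddot\zeta+B_1\dot\zeta+B_0\zeta=0$. The $r$-th time derivatives of $B_1$ and $B_0$ are $O(v^{-1-r})$ and $O(v^{-2-r})$.

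Let a step start at $t_j$, and put $v_j=v(t_j)$. Call it *resolved* if $h/v_j$ is below a small fixed constant. Then $v\asymp v_j$ during the step. After rescaling time by $v_j$, the system for $(\zeta,v_j\dot\zeta)$ has coefficients with uniformly bounded derivatives. RK4 commutes with this rescaling. By Lemma 1,

$$\text{the error of a resolved step is at most }C(h/v_j)^5\text{ in the norm }|\cdot|_{v_j}.\tag{7}$$

In a window, $\Phi(t,t_0)$ and its inverse are uniformly bounded in the norm $|\cdot|_{v(t)}$. Indeed, $(X,Y)$ changes by $O(|t-t_0|)(|X|+|Y|)$, the variable $a$ changes by at most $|t-t_0|\,v(t)^2|b|$, and $|t-t_0|\le Cv(t)$.

Refer each step to the time $t_0$ by means of the exact flow. Then $\Pi$ is an ordered product $\prod_j(I+\varepsilon_j)$, and for a resolved step

$$\|\varepsilon_j\|_\rho\le C\,(h/v_j)^5\,(v_j/\rho)^{d}\qquad(\rho\le Cv_j).\tag{8}$$

Suppose $h\le\varepsilon_0\eta$, with $\varepsilon_0$ so small that every step is resolved. With $\tau=(t-t_0)/\eta$, Eqs. (5) and (8) give

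$$\sum_j\|\varepsilon_j\|_\eta\le C\,(h/\eta)^4\int_{\mathbb R}(1+|\tau|)^{d-5}\,d\tau .\tag{9}$$

The integral converges since $d\le3$. Passing to the unweighted norm costs at most a factor $C\eta^{-d}$. This proves (i), and also (ii) in this case.

Suppose instead $h>\varepsilon_0\eta$. By Eq. (5) only boundedly many steps are unresolved. Each has norm at most $C\eta^{-C}$, since an RK4 step is polynomial in the coefficients. For the resolved steps, Eq. (8) gives

$$\sum_j\|\varepsilon_j\|_h\le C\sum_{j\ge1} j^{d-5}\le C .$$

Hence $\|\Pi\|\le C\eta^{-C}$. Since $K\ge\varepsilon_0^4\eta^{-d}$, (ii) follows.

### III.2. The false shear

We now prove (iii). By Eq. (9),

$$\Pi=I+\sum_j\varepsilon_j+O\big((h/\eta)^8\big)$$

in the norm $\|\cdot\|_\eta$. The steps with $|\tau|>R$ contribute $O(R^{d-4})(h/\eta)^4$ to the sum.

On returning to the unweighted norm, one block is multiplied by $\eta^{-d}$. It maps $a$ to $b$ for Eq. (1), and $X^\perp$ to $Y^\perp$ for Eq. (2). All other blocks are $O(K\eta)$. Only this one block has to be computed.

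On bounded intervals of $\tau$, the rescaled momentum $p/v(t_0)$ tends to $n+\tau\nu$ with all derivatives, and the terms containing $V''$ acquire a factor $\eta^2$. The rescaled equations thus converge to those of motion under a uniform force. The sum of the $\varepsilon_j$ becomes a Riemann sum of local errors for that problem, with step $h/\eta$.

**The local error.** Consider a linear system $y'=A(\tau)y$ and an RK4 step of length $2\theta$. Evaluate all derivatives at the midpoint. Up to $O(\theta^5)$, the second, third and fourth stage values differ from the exact solution by

$$\begin{aligned}\delta_2&=-\tfrac{\theta^2}{2}y''+\tfrac{\theta^3}{3}y'''-\tfrac{\theta^4}{8}y^{(4)},\\ \delta_3&=\tfrac{\theta^2}{2}y''-\tfrac{\theta^3}{6}y'''+\tfrac{\theta^4}{24}y^{(4)}+\theta A\delta_2,\\ \delta_4&=-\tfrac{\theta^3}{3}y'''+2\theta A\delta_3 .\end{aligned}$$

The local error is the error of Simpson's rule plus $\frac\theta3[2A(\delta_2+\delta_3)+(A+\theta A')\delta_4]$. Up to $O(\theta^6)$ it equals

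$$(2\theta)^5\left[\frac{y^{(5)}}{2880}-\frac{Ay^{(4)}}{576}+\frac{(A^2-A')(y'''-3Ay'')}{288}\right].$$

Let $\psi(\tau)y$ be a conserved linear quantity, so that $\psi'=-\psi A$ and $\psi''=\psi(A^2-A')$. Multiply by $\psi$, sum over the steps and integrate by parts. The boundary terms vanish in both cases below. The total error in $\psi y$ is $(h/\eta)^4(c+o(1))$, where

$$c=\frac1{480}\int_{\mathbb R}\psi''\,\big(y'''-5Ay''\big)\,d\tau .\tag{10}$$

Put $s=(1+\tau^2)^{-1}$ and $I_r=\int s^rd\tau$. Then $I_4=5\pi/16$ and $I_{r+1}=I_r(2r-1)/(2r)$.

**Parallel frame.** Components orthogonal to $n$ and $\nu$ obey $f''=0$, which RK4 solves exactly. The remaining component, along $\sqrt s\,(\tau n-\nu)$, obeys

$$f''+3s^2f=0 .$$

At $\tau=0$ it has $f=-\eta\,n\cdot Y$ and $f'=(1+\eta^2)\,n\cdot X$. In the limit, the datum $n\cdot X=1$ is thus the solution $f_1=\tau\sqrt s$, and $\eta\,n\cdot Y$ is the Wronskian $f_1f'-f_1'f$.

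Take $y=(f_1,f_1')$ and $\psi=(-f_1',f_1)$ in Eq. (10). Using $f_1''=-3\tau s^{5/2}$ and $f_1'''=12s^{5/2}-15s^{7/2}$, we find

$$480\,c=\int\big(3f_1'''^{\,2}+15s^2f_1''^{\,2}\big)\,d\tau=432I_5-945I_6+540I_7=27I_5 .$$

Hence $c=63\pi/4096$, and $n\cdot Y$ gains $(c+o(1))\,h^4\eta^{-5}\,n\cdot X$.

**Natural chart.** Identify $n$ with $1$ and $\nu$ with $\mathrm i$, keep the dot for the real scalar product, and put $\phi=(1-\mathrm i\tau)^{-1}$. In this plane Eq. (1) becomes

$$J''=2\mathrm i\,s\,J'-2\mathrm i\,\phi^2\,\mathrm{Im}\,J .$$

The datum $a=1$ is the solution $J=\phi/(|F|\eta)$. By Eq. (4),

$$|F|\eta^2\,b=s\,\mathrm{Im}\,J+\phi\cdot J'.$$

Take $y=(\phi,\phi')$ and $\psi=(\mathrm is,\phi)$. The integrand in Eq. (10) is

$$-4s''\,\mathrm{Im}\,\phi'''+\phi''\!\cdot\phi^{(4)}-10s\,\phi''\!\cdot(\mathrm i\phi''')+10\,(\mathrm{Im}\,\phi'')\;\phi''\!\cdot(\mathrm i\phi^2).$$

Here $\phi''=-2\phi^3$, $\phi'''=-6\mathrm i\phi^4$ and $|\phi|^2=\mathrm{Re}\,\phi=s$. After integrating the second term by parts, the four terms are

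$$24(6s^4-56s^5+112s^6-64s^7),\qquad-36s^4,\qquad120s^5,\qquad40(-s^4+5s^5-4s^6).$$

Their integrals are $-24I_4$, $-36I_4$, $105I_4$ and $9I_4$. Hence $480\,c=54I_4$, that is, $c=9\pi/256$. The variable $b$ gains $(c+o(1))\,h^4\eta^{-7}a/|F|^2$. This completes the proof of Lemma 2. ∎

## IV. Mean error for an arbitrary potential and any number of degrees of freedom

**Theorem 1.** *Let $V$ and $E$ be as in Section II. Fix $T>0$, and in (a) and (b) let $h\to0$ with $T/h$ an integer.*

*(a) If $N-1<m$, then $h^{-4\alpha}\langle|\Lambda_h-\Lambda|\rangle$ has a finite, strictly positive limit. The mean error is $O(h^4\log(1/h))$ if $N-1=m$, and $O(h^4)$ if $N-1>m$.*

*(b) If $N-1<m/2$, then $h^{-4\alpha}\langle\Lambda_h-\Lambda\rangle$ has a finite, strictly positive limit.*

*(c) For every $N\ge2$, $\ \limsup_{h\to0}\langle\lambda_h\rangle\le\langle\lambda\rangle$.*

The orders in (a) are listed below. An asterisk marks a possible logarithmic factor. Bold entries are those for which (b) guarantees a bias towards instability.

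| $N$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | $\ge9$ |
|---|---|---|---|---|---|---|---|---|
| natural chart | **4/7** | **8/7** | **12/7** | 16/7 | 20/7 | 24/7 | 4* | 4 |
| parallel frame | **4/5** | **8/5** | 12/5 | 16/5 | 4* | 4 | 4 | 4 |

### IV.1. Frequency of reflections and upper bounds

Boundedly many reflections occur in $[-\delta,T+\delta]$. Let $K_i$ be their values of $K$, and put $\kappa=h^4+\sum_iK_i$. Outside the windows the error is $O(h^4)$. Lemma 2 gives

$$|\Lambda_h-\Lambda|\le C\log(1+\kappa).\tag{11}$$

For small $\kappa$ this follows from $\|\Phi_h-\Phi\|\le C\kappa$. Otherwise use (ii) for the upper bound and $\Lambda_h\ge0$ for the lower one.

Reflections are crossings of the section $\{p\cdot F=0,\ v<v_1/2\}$. This section is transverse to the flow, also at the points of rest. We use smooth coordinates $(q,w)$ on it, with $q\in\partial M_E$ and $w=\eta n\in T_q\partial M_E$. They are obtained by moving to $\partial M_E$ along the gradient lines of $V$ and rotating $p/|F|$ into the tangent plane.

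By invariance of $\mu$, the mean of a sum over reflections is an integral against $dt_0\,d\varsigma$, where

$$d\varsigma=(|F|^2-p\cdot V''p)\,\delta(p\cdot F)\,d\mu .$$

Each of the two delta functions in this expression produces a factor $1/|F|$. Therefore

$$d\varsigma=\mathcal Z^{-1}(1+O(\eta))\,|F(q)|^{N-1}\,\eta^{N-2}\,d\eta\,dn\,dq .\tag{12}$$

Here $dq$ is the area element of $\partial M_E$ and $dn$ that of $S^{N-2}$, which is counting measure when $N=2$.

Equations (11) and (12) give, for some fixed $\eta_1$,

$$\langle|\Lambda_h-\Lambda|\rangle\le Ch^4+C\int_0^{\eta_1}\log(1+h^4\eta^{-m})\,\eta^{N-2}\,d\eta .$$

This proves all the upper bounds in (a), locally uniformly in $T$.

For (c), note that $\Phi_h$ is a cocycle over the time-$h$ map of the flow. By Kingman's subadditive ergodic theorem [17], $\langle\lambda_h\rangle\le\langle\Lambda_h\rangle$ at every time that is a multiple of $h$. Use the time $h\lceil T/h\rceil$, let $h\to0$, and then let $T\to\infty$. Since $\langle\Lambda\rangle\to\langle\lambda\rangle$, (c) follows.

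### IV.2. The limit and its sign

Assume $\alpha<1$ and write $\Delta=\Lambda_h-\Lambda$. An orbit may have several deep reflections, so we share the error among them:

$$\Delta=\frac{h^4}{\kappa}\Delta+\sum_i\frac{K_i}{\kappa}\Delta .$$

By Eq. (11) the first term is $O(h^4)=o(h^{4\alpha})$. The $i$-th term of the sum is at most $C\log(1+K_i)$ in modulus, because $\log(1+x)/x$ decreases.

Average the sum with Eq. (12), using $K$ as the variable:

$$\eta^{N-2}|d\eta|=m^{-1}h^{4\alpha}K^{-1-\alpha}\,dK .$$

The function $\log(1+K)K^{-1-\alpha}$ is integrable. By dominated convergence it suffices to find the limit at fixed $(t_0,q,n,K)$.

In this limit $\eta\to0$ and $h/\eta\to0$. The orbit tends to the brake orbit that is at rest at $q$ at time $t_0$. Let $t_i$ be its times of rest in $[-\delta,T+\delta]$, one of which is $t_0$. For almost every $t_0$, none of them equals $-\delta$, $0$, $T$ or $T+\delta$.

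The return maps of the section are local diffeomorphisms. The reflection near $t_i$ therefore has

$$w_i=\eta\,D_in+O(\eta^2),\qquad D_i=\partial_ww_i(q,0).$$

If $D_i=0$, then $\partial_qw_i$ is invertible, so $q$ is an isolated zero of $w_i(\cdot,0)$. There are only countably many such $q$. Thus all the vectors $D_in$ are nonzero for almost every $(q,n)$.

The values of $K$ at these reflections tend to $\hat K_i=K|D_in|^{-m}$, and those at any other reflection tend to zero. Hence

$$\frac K\kappa\to\varpi=\Big(\sum_i|D_in|^{-m}\Big)^{-1}>0 .$$

Label the times of rest in $(0,T)$ as $t_1<\dots<t_l$. By Lemma 2(iii), $\Phi_h(T,0)$ tends to the matrix polynomial

$$Q(K)=\Phi(T,t_l)(I+c\hat K_lS_l)\cdots\Phi(t_2,t_1)(I+c\hat K_1S_1)\Phi(t_1,0),$$

where $S_i$ is the shear (6) for the direction of $D_in$. If $l=0$, then $Q=\Phi(T,0)$. With $G(K)=\log\big(\|Q(K)\|_2/\|Q(0)\|_2\big)$ we obtain

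$$\lim_{h\to0}h^{-4\alpha}\langle\Delta\rangle=\frac1{m\mathcal ZT}\int\varpi\,|F|^{N-1}\left[\int_0^\infty\frac{G(K)}{K^{1+\alpha}}\,dK\right]dt_0\,dq\,dn .\tag{13}$$

The same formula holds for $|\Delta|$, with $|G|$ in place of $G$.

If $t_0\in(0,T)$, then $l\ge1$, and we claim that $Q$ is not constant. The matrix $Q(0)^{-1}Q'(0)$ is a positive combination of symplectic conjugates of the $S_i$. Each quadratic form $\omega(z,S_iz)$ is nonnegative and nonzero, so the combination cannot vanish. Thus $G\not\equiv0$, which proves the positivity in (a).

Finally, $S_i^2=0$, so $Q(K)$ is invertible for all real $K$. The polynomial $\|Q(K)\|_2^2$ then has no real root, and

$$G(K)=\sum_r\log|1+\zeta_rK|,\qquad\zeta_r\in\mathbb C\setminus\mathbb R .$$

The sum is nonempty when $l\ge1$. For $0<\alpha<1$ and $|\arg\zeta|<\pi$, integration by parts and Euler's beta integral give

$$\int_0^\infty\frac{\log|1+\zeta K|}{K^{1+\alpha}}\,dK=\frac{\pi}{\alpha\sin\pi\alpha}\,\mathrm{Re}\,\zeta^\alpha .$$

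If $\alpha<1/2$, then $|\arg\zeta^\alpha|<\pi/2$ and the right-hand side is strictly positive. The bracket in Eq. (13) is thus nonnegative, and positive for $t_0\in(0,T)$. This proves (b). ∎

## V. False chaos for harmonic oscillators and other central potentials

Let $V=U(|q|)$, and let $M_E$ be the ball of radius $R$. Assume $U'>0$ and $(r^3U')'>0$ on $(0,R]$. These systems are integrable and have $\lambda=0$, so any positive $\lambda_h$ is an artefact.

Consider the radial orbit starting from rest at time $0$. Let $T_0$ be its next time of rest and $\ell=\int_0^{T_0}v^2dt$ its Jacobi length. Put $\beta=-\xi(T_0)$, where along this orbit

$$\ddot\xi+\frac{U'(r)}{r}\,\xi=0,\qquad\xi(0)=0,\quad\dot\xi(0)=1 .\tag{14}$$

For a harmonic potential $\beta=0$. If $U''>U'/r$ on $(0,R]$, as for $U=r^2/2+gr^4$ with $g>0$, then $\beta<0$. Indeed, the velocity along the line of motion solves $\ddot\xi+U''\xi=0$ and has consecutive zeros at $0$ and $T_0$. By Sturm comparison, the solution of Eq. (14) is positive on $(0,T_0]$.

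Define

$$\chi=\begin{cases}\dfrac{9\pi}{256}\,\dfrac{\ell}{U'(R)^2}&\text{natural chart},\\[2mm]\dfrac{63\pi}{4096}\,\beta&\text{parallel frame},\end{cases}\qquad\gamma(x)=\operatorname{arccosh}\max\Big(1,\Big|1+\frac x2\Big|\Big).$$

An orbit of small angular momentum has one reflection per radial period, at the apocentre, always with the same $\eta$.

**Theorem 2.** *For these central potentials:*

*(a) If $h,\eta\to0$ with $K=h^4/\eta^m$ fixed, then $\lambda_h\to\gamma(\chi K)/T_0$.*

*(b) If $N-1<m/2$, then*
$$\lim_{h\to0}h^{-4\alpha}\langle\lambda_h\rangle=\frac{|\partial M_E|\,|S^{N-2}|\,U'(R)^{N-1}}{(N-1)\,\mathcal Z}\Big(\frac{|\chi|}4\Big)^{\alpha}\times\begin{cases}\mathrm B(\alpha,\frac12-\alpha),&\chi\ge0,\\ \mathrm B(\alpha,\frac12),&\chi<0,\end{cases}$$
*where $\mathrm B$ is the beta function.*

*(c) If $N-1>m/2$, then $\langle\lambda_h\rangle=O(h^2)$. If also $\chi>0$, then $\langle\lambda_h\rangle\asymp h^2$.*

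*(d) For the harmonic potential in the parallel frame, $\lambda_h\le C(h/\eta)^4$ on orbits with reflections, provided $h\le\varepsilon_0\eta$.*

### V.1. Proof

**The exact monodromy.** A noncircular, nonradial orbit is planar. A rotation $\mathcal R$ of its plane advances it by one radial period $T_r$. This period is bounded above and below, since it is continuous in the angular momentum and tends to $T_0$ and to the epicyclic period at the two ends of its range.

Let $t_0$ be an apocentre. The map $M_0=\mathcal R^{-1}\Phi(t_0+T_r,t_0)$ splits into bounded $2\times2$ blocks of determinant one.

- In the natural chart, the block of $(a,b)$ is $\begin{pmatrix}1&\ell'\\0&1\end{pmatrix}$, where $\ell'$ is the Jacobi length of one period.
- The block of $(n\cdot X,n\cdot Y)$ fixes the generator of rotations, which has $Y^\perp=0$ at an apocentre. It is therefore $\begin{pmatrix}1&\beta'\\0&1\end{pmatrix}$ for some $\beta'$.
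- Each block normal to the plane has trace in $[-2,2]$. Its solutions are the Cartesian components of $q(t)$, which are bounded.

A matrix $M$ of determinant one with trace in $[-2,2]$ satisfies $\|M^j\|\le2j\|M\|$, by the Cayley–Hamilton theorem. Hence, on all of $\Sigma$ by continuity,

$$\|\Phi(t,t')\|\le C(1+|t-t'|).\tag{15}$$

As $\eta\to0$, we have $T_r\to T_0$ and $\ell'\to\ell$, and $\mathcal R$ tends to a half turn. Transverse perturbations of the radial orbit obey the equation in (14). One solution is the signed position, so their propagator over the time $T_0$ is $-\begin{pmatrix}1&\beta\\0&1\end{pmatrix}$. Thus $\beta'\to\beta$.

**Part (a).** Cut the grid near the pericentres. Up to isometries and bounded end factors, $\Phi_h$ is a product of matrices $M_0\Pi_i$, one per radial period. Steps outside the windows contribute $O(h^4)=o(K)$. By Lemma 2,

$$\Pi_i=I+K(cS+o(1))\quad\text{uniformly in }i.\tag{16}$$

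In the limit of $M_0(I+cKS)$, one block has determinant one and trace $2+\chi K$. All other eigenvalues have modulus one. The spectral radius is therefore $e^{\gamma(\chi K)}$, and when it exceeds one it comes from a simple dominant eigenvalue.

Products of matrices close to this limit grow at a rate close to $\gamma(\chi K)$. For the upper bound, choose a norm in which the limit matrix has norm close to its spectral radius. For the lower bound, use an invariant cone around the dominant eigenvector. This proves (a).

**Part (b) and the upper bound in (c).** Put $\kappa=h^4+K$, with $K=0$ on orbits without reflections. We claim that

$$\lambda_h\le C\log(1+\sqrt\kappa).\tag{17}$$

For $\kappa$ bounded below, this follows from Lemma 2(ii). For small $\kappa$, use at time $t'$ the norm

$$|z|_*=\sup_{t\ge0}e^{-\sqrt\kappa\,t}\,|\Phi(t'+t,t')z| .$$

By Eq. (15), $|z|\le|z|_*\le C|z|/\sqrt\kappa$. Over a time of order one, the exact flow expands this norm by at most $1+C\sqrt\kappa$. The error, which is $O(\kappa)$ in the Euclidean norm, adds at most $C\sqrt\kappa$. This proves Eq. (17).

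Orbits without reflections thus contribute $O(h^2)$ to the mean. The others have measure $T_r\,d\varsigma$. If $\alpha>1/2$, then $\int\sqrt K\,\eta^{N-2}d\eta=O(h^2)$, which gives the upper bound in (c).

If $\alpha<1/2$, then Eq. (17) justifies dominated convergence in the variable $K$. With part (a) and Eq. (12),

$$h^{-4\alpha}\langle\lambda_h\rangle\to\frac{|\partial M_E|\,|S^{N-2}|\,U'(R)^{N-1}}{m\mathcal Z}\int_0^\infty\frac{\gamma(\chi K)}{K^{1+\alpha}}\,dK .$$

Integration by parts gives

$$\int_0^\infty\frac{\gamma(x)}{x^{1+\alpha}}\,dx=\frac{\mathrm B(\alpha,\frac12-\alpha)}{\alpha\,4^{\alpha}},\qquad\int_0^\infty\frac{\gamma(-x)}{x^{1+\alpha}}\,dx=\frac{\mathrm B(\alpha,\frac12)}{\alpha\,4^{\alpha}} .$$

Since $m\alpha=N-1$, this proves (b).

**The lower bound in (c).** Restrict to perturbations in the plane of the orbit, a subspace that the scheme preserves. Take $\eta\in[\eta_0/2,\eta_0]$, with $\eta_0$ small and fixed, so that $K\asymp h^4$.

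Divide $n\cdot Y$ and $b$ by $\sqrt K$. The triangular form of $M_0$ and Eq. (16) give

$$M_0\Pi_i=I+\sqrt K\,(\Gamma+\mathcal E_i),$$

where $\mathcal E_i$ is uniformly as small as we wish if $\eta_0$ and then $h$ are small. The fixed matrix $\Gamma$ has simple eigenvalues $\pm\sqrt\chi$, and any other eigenvalue is zero.

A cone around the eigenvector of $+\sqrt\chi$ is therefore invariant. In it, the component along that eigenvector grows by at least $1+\frac12\sqrt{\chi K}$ per period. Thus $\lambda_h\ge h^2/C$ on a set of fixed positive measure.

**Part (d).** For the harmonic potential, every block of $M_0$ in the parallel frame is $\pm I$. So $M_0$ is an isometry of $|\cdot|_\eta$. In that norm the window contributes $O((h/\eta)^4)$, by Lemma 2(i), and the other steps contribute $O(h^4/\eta)$. This proves (d). ∎

### V.2. Harmonic and anharmonic oscillators

Take $N$ oscillators of unit frequency, the model of Refs. [5,6]. The orbits are ellipses, and $\eta$ is the ratio of the minor to the major axis. Here $T_0=\pi$ and $\ell=\pi R^2/2$. In the natural chart, in the limit of Theorem 2(a),

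$$\lambda_h\to\frac1\pi\operatorname{arccosh}\Big(1+\frac{9\pi^2}{1024}\,\frac{h^4}{\eta^7}\Big).$$

In the parallel frame, on the same orbits and with the same step, $\lambda_h=O\big((h/\eta)^4\big)\to0$. This proves the improvement that Ref. [6] attributed to the parallel frame.

The success depends on $\beta=0$. Add a quartic term $gr^4$ with any $g>0$. The system stays integrable, but now $\chi<0$ in the parallel frame. That frame then produces a false exponent of order one as soon as $K>4/|\chi|$.

At this threshold a reflection lasts $\eta/h\asymp h^{-1/5}$ steps, so it is well resolved. Since $K$ is arbitrary in Theorem 2(a), the supremum of $\lambda_h$ over initial conditions even diverges as $h\to0$.

## VI. Removal of the artefacts by a speed-dependent step

Tying the step to the distance from a singularity is a standard idea, which goes back to Sundman's time transformation [18]. The estimates above tell us which power of the speed is sufficient.

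**Theorem 3.** *Let $V$ and $E$ be as in Section II, and fix $m/4<\sigma<2$. Apply RK4 with the steps*
$$t_{j+1}-t_j=h\,v(t_j)^\sigma .$$
*For every $T$ and all small $h$,*
$$\|\Phi_h(t_j,0)-\Phi(t_j,0)\|\le Ch^4\qquad(t_j\le T),$$
*uniformly over all non-brake orbits. The mean number of steps is $O(1/h)$ for every $N\ge2$.*

*For the central potentials of Section V, $\lambda_h\le Ch^2$ on every non-brake orbit. For harmonic oscillators with arbitrary frequencies, in the parallel frame, $\lambda_h\le Ch^4$ on every non-brake orbit.*

*Proof.* Since $\sigma>1$, every step is resolved. Put $h_j=t_{j+1}-t_j$. By Eq. (7), the error of a step in the Euclidean norm of $z$ is at most

$$C(h_j/v_j)^5\,v_j^{-d}=Ch^4\,v_j^{4\sigma-m-1}\,h_j .$$

The power of $v_j$ exceeds $-1$. By Eq. (5), the integral $\int_0^Tv^{4\sigma-m-1}dt$ is bounded uniformly over orbits. The errors therefore sum to $O(h^4)$, and the discrete Gronwall inequality gives the first claim.

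The number of steps is at most $1+Ch^{-1}\int_0^Tv^{-\sigma}dt$. Its mean is $O(1/h)$, because $\mu\{v<\epsilon\}=O(\epsilon^N)$ and $\sigma<2\le N$.

For central potentials, repeat the proof of Eq. (17) with $\kappa=h^4$. For harmonic oscillators, the tangent dynamics preserves the energy norm, and so also its quotient norm on $\mathcal N$. In that norm the scheme expands by at most $1+Ch^4$ per unit time. ∎

For example, $\sigma=3/2$ works in the parallel frame, and $\sigma=15/8$ works in both representations.

## VII. Discussion

The mechanism suggested in Ref. [6] is real and can be computed. Each reflection near the Hill boundary adds a shear of known size and fixed sign to the numerical geodesic spread. When the exact dynamics has a shear in the complementary direction, the two can combine into exponential growth. In the natural chart such a shear is always present, because the tangential part of a Jacobi field grows with arc length. The parallel frame discards that part. It does not remove the shear due to anharmonicity, which the identical oscillators tested in Ref. [6] lack.

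The role of $N$ also becomes precise. Reflections shorter than $\eta$ occur at a rate proportional to $\eta^{N-1}$, and the shear is of order one at $\eta\asymp h^{4/m}$. This gives the order $4(N-1)/m$, for every potential in our class and without ergodicity. Nine degrees of freedom in the natural chart, or seven in the parallel frame, suffice to restore the nominal order in the mean. For smaller systems, Theorem 3 shows that the truncation error can be controlled at finite mean cost.

The results have the following limits.

- They concern truncation errors of classical RK4 along exact trajectories. Round-off and errors in the trajectory are not included.
- The constants depend on $N$ and $V$.
- For $N-1\ge m$, Theorem 1(a) gives only upper bounds.
- Lower bounds on the infinite-time exponent are proved only for central potentials.
- We do not claim to reproduce the particular values reported in Ref. [5], which would require the details of that computation.
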